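\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{A Short Proof of Helleseth's Three-Valued Conjecture for Binary Maximal Linear Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\section*{Abstract}
We give a short, self-contained proof that the cross-correlation of two binary maximal linear sequences of period $2^m-1$ can be three-valued only if $-1$ is one of its values and $m$ is not a power of $2$.

\section{Introduction}

Let $m\geq 1$, let $F$ be the field with $q=2^m$ elements, let $\alpha$ generate $F^*$, and write $\Tr$ for the absolute trace.
Up to shifts and the choice of $\alpha$, every pair of binary maximal linear sequences of period $q-1$ consists of $\{\Tr(\alpha^i)\}$ and $\{\Tr(\alpha^{di})\}$ for some positive integer $d$ coprime to $q-1$.
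The cross-correlation of this pair at shift $t$ is
$$C_d(t)=\sum_{x\in F^*}(-1)^{\Tr(x^d+\alpha^{-t}x)},$$
and $C_d$ is called {\it three-valued} if its image has exactly three elements.

Helleseth \cite[Theorem 4.1]{Helleseth} showed that $C_d$ has at least three values unless $d$ is a power of $2$ modulo $q-1$.
He conjectured \cite[Conjecture 5.2]{Helleseth} that this minimum is never attained when $m$ is a power of $2$.
Calderbank, McGuire, Poonen, and Rubinstein \cite{CMPR} ruled out three values symmetric about $-1$, and Feng \cite{Feng} ruled out any three values that include $-1$.
Katz \cite{KatzNote,Katz} supplied the missing step, which holds for all $m$.
\begin{theorem}[Katz]\label{Vanishing}
Every three-valued $C_d$ has $-1$ among its values.
\end{theorem}
Together with Feng's result, this settled the conjecture for binary sequences.
\begin{theorem}[Feng, Katz]\label{Main}
When $m$ is a power of $2$, no $C_d$ is three-valued.
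\end{theorem}
We prove both theorems, assuming only the basic properties of finite fields.

The simplest earlier proof of Theorem \ref{Main} that we know is that of \cite{KatzDiv}, reworked in \cite{KatzLangevin}.
It has three stages.
The first is Theorem \ref{Vanishing}, obtained by setting the divisibility of the three values against their signs and sizes.
The second starts from Theorem \ref{Vanishing} and shows that $2q$ divides every $(1+C_d(t))^2$, by means of a fourth moment, an inequality for the odd parts of the values, and a case analysis.
The third shows that this divisibility is impossible when $m$ is a power of $2$.
It rests on work of Aubry, Katz, and Langevin \cite{AKL}, who use valuations of Gauss sums in cyclotomic fields and the Davenport--Hasse relation in place of the appeal to McEliece's theorem in \cite{CMPR}.

In Section \ref{First}, a single congruence does the work of the first two stages.
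It gives the divisibility directly, whatever the three values are, and Theorem \ref{Vanishing} then follows from Parseval's identity.
In Section \ref{Second}, the third stage becomes a short induction in which every sum is a rational integer.

\begin{remark}
Several ingredients come from earlier work.
The moments in Lemma \ref{Moments} go back to Helleseth \cite{Helleseth}, and the parity in part (c) was used, for $b=1$, by Feng \cite{Feng}.
The sums $y(b)$ of Lemma \ref{Differences} occur in the proof of \cite[Lemma 4.4]{KatzDiv}, which follows Feng's group ring method and uses them to study odd prime factors.
Our contribution there is to reduce them modulo $2q$ and compare their sum with their sum of squares, a device familiar from the theory of difference sets.
Proposition \ref{Nonnegative} is a restatement of the divisibility bound of \cite{CMPR}, and the plan of descending through quadratic extensions is from \cite{AKL}.
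Lemma \ref{Norm} is a character-free form of the quadratic Davenport--Hasse step in that paper.
Splitting the field into lines over a subfield is Niho's method \cite{Niho}, applied to this problem in \cite{Charpin,AKL}.
\end{remark}

\section{Proof of Theorem \ref{Vanishing}}\label{First}

Put $\psi(x)=(-1)^{\Tr(x)}$, and for $a\in F$ define the {\it Walsh transform}
$$W(a)=\sum_{x\in F}\psi(x^d+ax).$$
As $W(\alpha^{-t})=1+C_d(t)$, our task is to study the values of $W$ on $F^*$.
Each $W(a)$ is a sum of $q$ terms $\pm1$, so it is an even integer no larger than $q$.
Since $x\mapsto x^d$ permutes $F$, both $\sum_x\psi(cx)$ and $\sum_x\psi(cx^d)$ equal $q$ for $c=0$ and vanish for $c\neq0$.
In particular, $W(0)=0$.

We begin with three standard moments.
\begin{lemma}\label{Moments}
For every $b\in F^*$,
\begin{enumerate}[(a)]
\item $\sum_{a\in F^*}W(ab)=q$,
\item $\sum_{a\in F^*}W(a)W(ab)$ is $q^2$ if $b=1$ and is $0$ otherwise, and
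\item $\sum_{a\in F^*}W(a)^2W(ab)\equiv0\pmod{2q^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Include the zero term $a=0$, expand each $W$, and sum over $a$ first.
The three sums become
$$q\psi(0),\qquad q\sum_{x\in F}\psi\bigl((b^d+1)x^d\bigr),\qquad q\sum_{x,z\in F}\psi\bigl(x^d+(x+bz)^d+z^d\bigr).$$
This proves (a) and (b).
In the third sum, put $x=uz$ when $z\neq0$.
The $q$ terms with $z=0$ all equal $1$, so we obtain
$$q\sum_{u,z\in F}\psi\bigl((u^d+(u+b)^d+1)z^d\bigr)=q^2\,\bigl|\{u\in F: u^d+(u+b)^d=1\}\bigr|.$$
The set on the right is a union of pairs $\{u,u+b\}$, which proves (c).
\end{proof}

The next lemma is the main step.
\begin{lemma}\label{Differences}
If $W$ takes exactly three values $A$, $B$, $C$ on $F^*$, listed in any order, then $2q\mid(C-A)(C-B)$.
\end{lemma}
\begin{proof}
Let $S=\{a\in F^*:W(a)=C\}$, and put $y(b)=\sum_{a\in S}W(ab)$ for $b\in F^*$.
Parts (a) and (b) of Lemma \ref{Moments} give
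\begin{equation}\label{Sums}
\sum_{b\in F^*}y(b)=q|S|,\qquad\sum_{b\in F^*}y(b)^2=q^2|S|.
\end{equation}
Since $A+B$ is even, the same lemma gives
\begin{align*}
(C-A)(C-B)\,y(b)&=\sum_{a\in F^*}(W(a)-A)(W(a)-B)W(ab)\\
&\equiv qAB\pmod{2q^2}.
\end{align*}
Suppose that $2q\nmid(C-A)(C-B)$.
Then the $y(b)$ are all congruent modulo $2q$.
There are an odd number of them and their sum is a multiple of $q$, so each is a multiple of $q$.
The products $y(b)(y(b)-q)$ are therefore nonnegative, and by \eqref{Sums} they add up to $0$.
Thus each $y(b)$ is $0$ or $q$, and being congruent modulo $2q$, they are all $0$ or all $q$.
By \eqref{Sums}, $S$ is then empty or all of $F^*$, a contradiction.
\end{proof}

\begin{proposition}\label{Divisibility}
If $C_d$ is three-valued, then $2q\mid W(a)^2$ for all $a\in F$.
\end{proposition}
\begin{proof}
For any ordering $A$, $B$, $C$ of the values of $W$ on $F^*$, Lemma \ref{Differences} shows that $2q$ divides
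$$(A-B)(A-C)+(B-A)(B-C)=(A-B)^2.$$
So the values are congruent modulo $2^k$, where $k=\lceil(m+1)/2\rceil\leq m$.
Lemma \ref{Moments}(a) now gives $(q-1)A\equiv q\equiv0\pmod{2^k}$, so $2^k$ divides them all.
\end{proof}

Theorem \ref{Vanishing} follows at once.
If $C_d$ is three-valued, then $q>2$, and so $\sum_{a\in F^*}W(a)^2=q^2<2q(q-1)$.
Each of the $q-1$ terms is a nonnegative multiple of $2q$, so one of them is $0$.
Hence $C_d$ takes the value $-1$.

\section{Proof of Theorem \ref{Main}}\label{Second}

When $m$ is even, let $K$ be the subfield of $F$ of order $r=\sqrt q$, and let $T(x)=x+x^r$ and $N(x)=x^{r+1}$ be the trace and norm from $F$ to $K$.
Since $d$ is coprime to $r-1$, Section \ref{First} also applies to $K$.
We write $\psi_K$ and $W_K$ for the analogues of $\psi$ and $W$ over $K$, so that $\psi=\psi_K\circ T$.
The two Walsh transforms are related as follows.

\begin{lemma}\label{Norm}
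If $m$ is even and $c\in K^*$, then
$$\sum_{\substack{a\in F^*\\N(a)=c}}W(a)=\sum_{\substack{u,v\in K^*\\uv=c}}W_K(u)W_K(v).$$
\end{lemma}
\begin{proof}
Given $t\in K$ and $n\in K^*$, count the $x\in F$ with $(T(x),N(x))=(t,n)$ and the $(y,z)\in K^2$ with $(y+z,yz)=(t,n)$.
The total is $2+0$, $1+1$, or $0+2$, according as $X^2+tX+n$ has zero, one, or two distinct roots in $K$.
Weighting by $\psi_K(t)$ and using $\sum_t\psi_K(t)=0$, we get the classical identity
$$\kappa(n):=\sum_{N(x)=n}\psi(x)=-\sum_{yz=n}\psi_K(y+z).$$
Taking $d$th powers maps the solutions of $N(x)=n$ bijectively to those of $N(x)=n^d$, and likewise for $yz=n$.
Therefore
$$\sum_{N(a)=c}(W(a)-1)=\sum_{x\in F^*}\psi(x^d)\,\kappa(cN(x))=\sum_{n\in K^*}\kappa(n^d)\kappa(cn)$$
and
\begin{align*}
\sum_{uv=c}(W_K(u)-1)(W_K(v)-1)&=-\sum_{y,z\in K^*}\psi_K(y^d+z^d)\,\kappa(cyz)\\
&=\sum_{n\in K^*}\kappa(n^d)\kappa(cn).
\end{align*}
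The first left-hand side is $\sum_{N(a)=c}W(a)-(r+1)$.
By Lemma \ref{Moments}(a), the second is $\sum_{uv=c}W_K(u)W_K(v)-2r+(r-1)$.
Equating them proves the lemma.
\end{proof}

This lets the divisibility in Proposition \ref{Divisibility} pass from $F$ down to $K$.
\begin{proposition}\label{Nonnegative}
If $m$ is a power of $2$ and $2q\mid W(a)^2$ for all $a\in F$, then $W(a)\geq0$ for all $a\in F$.
\end{proposition}
\begin{proof}
We use induction on $m$.
For $m=1$ we have $W(0)=0$ and $W(1)=2$.
For $m>1$, the hypothesis says that $2r$ divides every $W(a)$.

Choose $w\in K^*$ so that the $2$-adic valuation $s$ of $W_K(w)$ is least; $s$ is finite by Lemma \ref{Moments}(a).
Take $c=w^2$ in Lemma \ref{Norm}.
On the right, the terms indexed by $(u,v)$ and $(v,u)$ are equal, and the only term with $u=v$ is $W_K(w)^2$.
So the right side is an odd multiple of $2^{2s}$, while the left side is a multiple of $2r$.
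Hence $2r$ divides $2^{2s}$, and thus every $W_K(u)^2$.
By induction, $W_K$ is nonnegative.

It follows that $\sum_{y\in K}\psi_K(uy^d+vy)\geq0$ for all $u,v\in K$: this sum is $0$ or $r$ if $u=0$, and otherwise rescaling $y$ makes it a value of $W_K$.
Now $F$ is the union of $r+1$ lines $x_0K,\ldots,x_rK$, any two of which meet only in $0$.
Summing line by line counts the term $\psi(0)=1$ an extra $r$ times, so
$$W(a)+r=\sum_{i=0}^{r}\sum_{y\in K}\psi_K\bigl(T(x_i^d)y^d+T(ax_i)y\bigr)\geq0.$$
Since $W(a)$ is a multiple of $2r$, this forces $W(a)\geq0$.
\end{proof}

To prove Theorem \ref{Main}, suppose that $m$ is a power of $2$ and $C_d$ is three-valued.
Propositions \ref{Divisibility} and \ref{Nonnegative} give $0\leq W(a)\leq q$ for all $a$, while Lemma \ref{Moments} gives
$$\sum_{a\in F^*}W(a)\bigl(q-W(a)\bigr)=q^2-q^2=0.$$
So $W$ takes no values other than $0$ and $q$, and this contradiction finishes the proof.

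\end{document}
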